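\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\mcl}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\tN}{\mathsf{t}_N}
\newcommand{\tS}{\mathsf{t}^*_N}
\newcommand{\sN}{\mathsf{s}_N}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
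\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Asl}{Asl}

\title[Aging of strongly asymmetric dynamics on the REM]{Aging of strongly asymmetric dynamics on the random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove aging on the random energy model for Bouchaud's dynamics with any fixed asymmetry parameter, and more generally for a class of reversible dynamics that also contains the heat-bath and Metropolis dynamics. For almost every environment, and with deterministic scales, we obtain the scaling limits of the clock process and of an age process, as well as the arcsine law for two-time correlations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{s:intro}

This article shows that the Random Energy Model (REM) ages in the same way under a whole class of Glauber dynamics, and in particular under Bouchaud's dynamics with any fixed asymmetry parameter.

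In the REM \cite{derr}, each configuration $x$ of the hypercube $V_N=\{0,1\}^N$ receives the Gibbs weight
$$
\tau_x=e^{\beta\sqrt N E_x},
$$
where $\beta>0$ and the $E_x$ are independent standard Gaussian variables, or the positive parts of such variables. Consider a nearest-neighbour dynamics that is reversible for these weights and starts from the uniform measure. We observe it on a time scale $\sN$ such that
\begin{equation}
\label{e:range}
\log\sN\sim\alpha\beta^2N,\qquad\text{where } 0<\alpha<1\ \text{ and }\ \ov c:=\frac{\alpha^2\beta^2}{2}<\log 2 .
\end{equation}
On these scales, one expects the dynamics to be held in a succession of traps, for durations given by the jumps of an $\alpha$-stable subordinator. This prediction concerns three objects. The \emph{clock process} converts the time of an accelerated version of the dynamics into physical time. The \emph{age process} records the depth of the trap currently occupied. The \emph{correlation function} is the probability of seeing the same configuration at two given times.

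The standard test case is Bouchaud's family of dynamics, with jump rates
\begin{equation}
\label{e:bouchaud}
\tau_x^{-1}\,e^{a_N(E_x+E_y)}\qquad(x\sim y).
\end{equation}
The natural normalization is $a_N=a\beta\sqrt N$, which gives the rates $\tau_x^{a-1}\tau_y^a$. The constant $a\ge0$ is the asymmetry parameter. When $a=0$, the trajectory is that of a simple random walk, and the model is well understood \cite{bbg,bc,gh}.

Mathieu and Mourrat \cite{mm} were the first to treat rates that depend on the target configuration. For non-negative energies and $1\le a_N\le\ov a\sqrt{2\log N}$ with $\ov a<1/20$, they obtained the scaling limits of the clock and age processes under the annealed law. In their regime, the asymmetry parameter is at most of order $\sqrt{\log N/N}$.

Later progress concerns the Metropolis dynamics. After work of Gayrard on a truncated model \cite{ga16}, \v Cern\'y and Wassmer \cite{cw} proved that the clock process converges, in probability over the environment, when $\ov c>(\log 2)/2$. Their normalization was random, and \v Cern\'y \cite{ce} showed that it can be taken deterministic. Gayrard \cite{ga19} proved almost sure convergence of the clock process, with a random normalization, and of the correlation function, throughout the range \eqref{e:range}. These works use a special feature of the Metropolis rule: the accelerated dynamics does not depend on the depth of an isolated deep trap. Bouchaud's dynamics is mentioned in \cite{cw} as a possible extension. To our knowledge, aging on the REM had not been proved for any fixed $a>0$, nor for the heat-bath dynamics.

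We consider all jump rates of the form $\tau_x^{-1}F_N(E_x,E_y)$, where $F_N$ is symmetric, non-decreasing and log-concave in each variable, and subexponential in $N$ at typical energies. This covers \eqref{e:bouchaud} whenever
$$
0\le a_N=o\big(N/\sqrt{\log N}\big),
$$
hence for every fixed $a\ge 0$. It also covers the heat-bath and Metropolis dynamics. For each such dynamics, each time scale satisfying \eqref{e:range} and almost every environment, we prove the following.
\begin{itemize}
\item With a deterministic normalization, the clock process converges to an $\alpha$-stable subordinator (Theorem~\ref{t:clock}).
\item The age process converges to the self-similar process of \cite{fm,mm}, both in $L^1_{\mathrm{loc}}$ and at fixed times (Theorem~\ref{t:age}).
\item The correlation function converges to the generalized arcsine law, and the two-time overlap to a Bernoulli variable (Theorem~\ref{t:arcsine}).
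\end{itemize}
In this generality, the depth of a trap is measured by its Gibbs weight divided by its capacity. When $1\le a_N\le\ov a\sqrt{2\log N}$, we show that the capacity of a deep trap is asymptotically constant for every $\ov a<1$. The two main theorems of \cite{mm} then hold almost surely, with their explicit scales and with the Gibbs weight itself as the depth. For $\ov a>1$, those scales are no longer correct (Corollaries~\ref{c:clock} and~\ref{c:age}).

\medskip

Let us describe the proof. For fixed $a>0$, we only know the capacities up to factors $e^{o(N)}$, and the argument is arranged so that nothing more is needed. The Laplace transform of the clock process is governed by the principal eigenvalue of a Schr\"odinger operator. We show that this eigenvalue is asymptotically a sum of one-site terms, each a function of the weight and the capacity of the site. The sum is concentrated around its mean. The mean is a power of the Laplace variable because, by log-concavity, the capacity of a deep trap hardly changes when its weight is multiplied by a constant.

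We then attach marks to the sites and apply the same argument to the marked clocks. Marking by the depth yields the age process, and marking by a random character of $V_N$ yields the correlation functions. A smoothing estimate for the semigroup turns time-averaged statements into statements at fixed times.

Several ingredients come from earlier work. From \cite{mm} we take the use of the Efron--Stein inequality, and the observation, going back to \cite{mo}, that the accelerated walk ignores $E_z$ until it reaches a neighbour of $z$. The modified speed measure and the detours around bad sites in Section~\ref{s:mixing} are adapted from \cite{cw}. The approximation of a principal eigenvalue by a sum of capacities is classical for small obstacles in Euclidean space \cite{kac,rt}. The use of a spectral gap to control the ground state is in the spirit of \cite{ab}.

\medskip

Some related questions are left aside. We do not study the equilibrium time scale, the line $\alpha=1$ or subexponential time scales; see \cite{gh} and the references there for the case $a=0$. That the exponent $\alpha$ does not depend on $a$ agrees with the behaviour of trap models on $\mathbb Z^d$, $d\ge3$ \cite{bac}. It contrasts with the complete graph, where the asymmetry changes the exponent and can destroy aging \cite{ga12}.

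\medskip

Section~\ref{s:defs} contains the assumptions. Sections~\ref{s:mixing} and~\ref{s:green} give a Poincar\'e inequality and estimates on capacities. The scales are introduced in Section~\ref{s:scales}, the law of large numbers is proved in Section~\ref{s:lln}, and the eigenvalue is computed in Section~\ref{s:eigen}. Section~\ref{s:weak} treats weak asymmetry and is needed only for the two corollaries. The main theorems are stated and proved in Sections~\ref{s:clock}, \ref{s:age} and~\ref{s:corr}.

\section{Definitions and notations}
\label{s:defs}

We regard $V_N$ as an additive group, write $|x-y|$ for the Hamming distance, and write $x\sim y$ if $|x-y|=1$. Let $(g_x)_{x\in V_N}$ be independent standard Gaussian variables under $\P$. We treat two models at once: either $E_x=g_x$ for all $x$, or, as in \cite{mm}, $E_x=\max(g_x,0)$ for all $x$. The environments for different $N$ are defined on one probability space and may be coupled in any way.

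Let $F_N:\R^2\to(0,\infty)$ be symmetric, and let $\ell=4\sqrt{\log N}$. We make two assumptions throughout.
\begin{itemize}
\item[(H1)] For each $u'$, the function $u\mapsto\log F_N(u,u')$ is non-decreasing and concave.
\item[(H2)] Both $\log F_N(\ell,\ell)$ and $\log F_N(-\ell,-\ell)$ are $o(N)$.
\end{itemize}
For $x\sim y$, let $\omega(x,y)=F_N(E_x,E_y)$. The dynamics $Z$ jumps from $x$ to $y$ at rate $\omega(x,y)/\tau_x$. The assumptions hold for the three choices
$$
F_N(u,u')=e^{a_N(u+u')},\qquad \big(e^{-\beta\sqrt Nu}+e^{-\beta\sqrt Nu'}\big)^{-1},\qquad e^{\beta\sqrt N\min(u,u')},
$$
provided $0\le a_N=o(N/\sqrt{\log N})$. They give, respectively, the rates \eqref{e:bouchaud}, the heat-bath rates $\tau_y/(\tau_x+\tau_y)$, and the Metropolis rates $\min(1,\tau_y/\tau_x)$.

As in \cite{mm}, the accelerated walk $X$ has jump rates $\omega(x,y)$. It is reversible for the uniform probability measure $\fu$. The clock process is
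$$
C(t)=\int_0^t\tau_{X_s}\,\d s,\qquad\text{so that } Z_{C(t)}=X_t .
$$
The walk $X$ can be very slow at sites where $E_x$ is very negative, so the proofs use a third time parametrization. Let
$$
m_x=\begin{cases}1&\text{if }E_x\ge-\ell,\\ \min\big(1,F_N(E_x,-\ell)\big)&\text{otherwise,}\end{cases}
\qquad M=\sum_xm_x,\qquad \fm=m/M .
$$
Note that $m_x$ is a non-decreasing function of $E_x$. Let $Y$ be the chain with jump rates $\omega(x,y)/m_x$, which is reversible for $\fm$. For non-negative energies, $Y=X$. We realize $X$, $Y$ and $Z$ as time changes of one another. Their law in a fixed environment, with initial distribution $\mu$, is denoted by $\PP_\mu$, and the expectation by $\EE_\mu$.

Let $\langle\cdot,\cdot\rangle$ be the scalar product for the counting measure, and
$$
Lf(x)=\sum_{y\sim x}\omega(x,y)\big(f(y)-f(x)\big),\qquad
\mcl E(f)=\sum_{\{x,y\}:\,x\sim y}\omega(x,y)\big(f(y)-f(x)\big)^2,
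$$
so that $\mcl E(f)=\langle f,-Lf\rangle$. Finally, set
$$
K=\max\big(N,\ F_N(\ell,\ell),\ 1/F_N(-\ell,-\ell)\big),\qquad\eps=K^{-9}.
$$
Then $K=e^{o(N)}$, and $K^{-1}\le F_N\le K$ on $[-\ell,\ell]^2$.

\medskip

\noindent\textbf{General notations.} We write $\wedge$ and $\vee$ for the minimum and the maximum. The dependence on $N$ is often implicit, and all estimates are meant for $N$ large enough. The symbol $K^{O(1)}$ stands for a deterministic quantity bounded by a fixed power of $K$. Functions on $V_N$ are identified with the corresponding multiplication operators.

\section{Mixing properties}
\label{s:mixing}

In this section, we show that the relaxation time of $Y$ is subexponential. Call a site $x$ \emph{extreme} if $|E_x|>\ell$, and \emph{regular} otherwise. Consider the graph on $V_N$ in which sites at distance at most $5$ are joined. Let $\Omega_N$ be the event that this graph contains no connected set of $\lceil N/2\rceil$ extreme sites.

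\begin{lem}
\label{l:omega}
We have $\P[\Omega_N^c]\le N^{-N}$. Almost surely, $\Omega_N$ holds for all large $N$, $2^{-N}M\to1$, and the total variation distance between $\fm$ and $\fu$ tends to $0$.
\end{lem}
\begin{proof}
A site is extreme with probability at most $e^{-\ell^2/2}=N^{-8}$. The graph has degree at most $N^5$, so a given site belongs to at most $(eN^5)^n$ connected sets of size $n$. Hence $\P[\Omega_N^c]\le2^N(eN^{-3})^{N/2}\le N^{-N}$. By Markov's inequality, the proportion of extreme sites exceeds $1/N$ with probability at most $N^{-7}$. Since $m\le1$, with equality at regular sites, the Borel--Cantelli lemma gives the remaining claims.
\end{proof}

In particular, if a random variable has second moment $e^{O(N)}$, its expectation on $\Omega_N^c$ is superexponentially small. We will use this repeatedly.

\begin{prop}
\label{p:poincare}
On $\Omega_N$, every $f:V_N\to\R$ satisfies
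$$
\sum_xm_x\big(f(x)-\fm(f)\big)^2\le K^8\,\mcl E(f).
$$
\end{prop}
\begin{proof}
The neighbours of a site are at mutual distance $2$, so one of them is regular. Let $\iota(x)=x$ if $x$ is regular, and let $\iota(x)$ be a regular neighbour of $x$ otherwise.

Let $x_0,\dots,x_d$ be a geodesic between two regular sites, with $1\le d\le3$. For each of the $N-d$ basis vectors $e_i$ that it does not use, consider the path
$$
x_0,\ x_0+e_i,\ \dots,\ x_d+e_i,\ x_d .
$$
The interiors of these paths are disjoint, and their union has diameter at most $5$. Hence one of the paths contains only regular sites. It has at most $5$ edges, each of conductance at least $1/K$, and it stays within distance $4$ of $x_0$.

Let $h=f\circ\iota$. For each edge $\{x,y\}$ with $\iota(x)\ne\iota(y)$, choose such a path from $\iota(x)$ to $\iota(y)$. Then $(h(x)-h(y))^2$ is at most $5K$ times the contribution of this path to $\mcl E(f)$. The path stays within distance $5$ of $x$, so each edge is used at most $2N^6$ times. The walk with unit jump rates on $V_N$ has spectral gap $2$, and therefore
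$$
\sum_x\big(h(x)-\fu(h)\big)^2\le\frac12\sum_{\{x,y\}:\,x\sim y}\big(h(x)-h(y)\big)^2\le5KN^6\,\mcl E(f).
$$
If $E_x>\ell$, then $\omega(x,\iota(x))\ge1/K$. If $E_x<-\ell$, then $\omega(x,\iota(x))\ge m_x$. Hence $\sum_xm_x(f(x)-h(x))^2\le K\mcl E(f)$. Combining the two bounds gives
$$
\sum_xm_x\big(f(x)-\fu(h)\big)^2\le(2K+10KN^6)\,\mcl E(f)\le K^8\,\mcl E(f).
$$
Replacing $\fu(h)$ by $\fm(f)$ can only decrease the left-hand side.
\end{proof}

\section{The Green function and the capacities}
\label{s:green}

Let $T$ be an independent exponential variable of parameter $\eps$. Its mean is subexponential, but much longer than the relaxation time of $Y$. Define the symmetric matrix $G=(\eps m-L)^{-1}$, and the \emph{capacity} $c_x=1/G(x,x)$. If $H_y$ is the hitting time of $y$ by $Y$, then
\begin{equation}
\label{e:green}
\begin{gathered}
G(x,y)\,m_y=\EE_x\Big[\int_0^T\1_{Y_s=y}\,\d s\Big],\qquad\sum_yG(x,y)\,m_y=\frac1\eps,\\
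\PP_x[H_y<T]=G(x,y)\,c_y .
\end{gathered}
\end{equation}
Thus $\tau_x/c_x$ is the mean physical time that the dynamics started from $x$ spends at $x$ while $Y$ runs up to time $T$. We call it the \emph{effective depth} of $x$.

Add to $V_N$ a vertex $\partial$, joined to each $x$ by an edge of conductance $\eps m_x$. Then $c_x$ is the effective conductance between $x$ and $\partial$. We recall two classical facts \cite[Chapters 2 and 3]{lp}. The Dirichlet principle states that
\begin{equation}
\label{e:dirichlet}
c_x=\min\big\{\mcl E(h)+\eps\langle m,h^2\rangle:\ h(x)=1\big\}.
\end{equation}
In particular, $c_x\ge\eps m_x$, and $c_x$ is a non-decreasing function of each $g_y$. The energy of a flow is the sum, over the edges, of the squared flow divided by the conductance. Thomson's principle states that $1/c_x$ is the minimal energy of a unit flow from $x$ to $\partial$. The minimizer is at most $1$ in absolute value on every edge.

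Let $p(x,z)$ be the probability that $Y$, started from $x$, comes within distance $1$ of $z$ before time $T$. The jump rates out of sites at distance at least $2$ from $z$ do not involve $g_z$. Hence \emph{$p(x,z)$ does not depend on $g_z$}.

\begin{prop}
\label{p:cap}
On $\Omega_N$, for all $x$ and $z$,
\begin{equation}
\label{e:cap}
c_x\le K^5,\qquad\sum_ym_y\,p(y,z)\le K^{O(1)},\qquad\sum_yp(x,y)\le K^{O(1)} .
\end{equation}
In any environment, for all $y$ and $t>0$,
\begin{equation}
\label{e:hit}
\PP_\fm[H_y\le t]\le e\,(t+\eps^{-1})\,c_y/M .
\end{equation}
\end{prop}
\begin{proof}
Keep only the edges of $V_N$ that have an extreme endpoint, and call the resulting connected components \emph{cells}. The extreme sites of a cell are connected by steps of length at most $2$, so on $\Omega_N$ a cell has at most $N^2$ sites. An edge between two cells has regular endpoints, and thus conductance at most $K$. Taking for $h$ the indicator of the cell of $x$ in \eqref{e:dirichlet} gives $c_x\le N^3K+N^2\le K^5$.

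By \eqref{e:green} and the symmetry of $G$,
\begin{equation}
\label{e:sumhit}
\sum_xm_x\,\PP_x[H_y<T]=c_y/\eps .
\end{equation}
Summing over the $N+1$ sites $y$ within distance $1$ of $z$ gives the second bound in \eqref{e:cap}. By \eqref{e:green} again, the mean number of regular sites visited before $T$ is at most $K^5/\eps$. Every visited cell, except perhaps the first, is entered at a regular site. Hence $\sum_yp(x,y)\le(N+1)N^2(1+K^5/\eps)$.

Finally, \eqref{e:sumhit} gives $\PP_\fm[H_y\le1/\eps]\le e\,c_y/(\eps M)$. We obtain \eqref{e:hit} by stationarity, covering $[0,t]$ by at most $\eps t+1$ intervals of length $1/\eps$.
\end{proof}

The next two lemmas describe how a capacity depends on a single energy. The first is useful for distant sites, and the second for the site itself.

\begin{lem}
\label{l:resample}
Let $c_x$ and $c_x'$ be the capacities of $x$ in two environments that differ only at $z$. Then $|c_x-c'_x|\le p(x,z)\,(c_x\vee c_x')$.
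\end{lem}
\begin{proof}
We may assume $|x-z|\ge2$, since otherwise $p(x,z)=1$. Let $m_xG^z$ be the mean time that $Y$, started from $x$, spends at $x$ before time $T$ and before coming within distance $1$ of $z$. The number $G^z$ is the same in both environments. The strong Markov property and the inequality $G(y,x)\le G(x,x)$ give
$$
\big(1-p(x,z)\big)\,G(x,x)\le G^z\le G(x,x).
$$
This also holds in the other environment. Hence each of $c_x$ and $c'_x$ is at least $1-p(x,z)$ times the other.
\end{proof}

Let $\mcl D_N$ be the event that $E_y\ge-\ell$ for all $y\sim0$. Whether $\Omega_N\cap\mcl D_N$ holds does not depend on the value of $E_0$, as long as $E_0>\ell$.

\begin{lem}
\label{l:slow}
Fix $(E_y)_{y\ne0}$, and let $c(u)$ be the value of $c_0$ when $E_0=u$. Let $u>\ell$ and $h\ge0$, and assume that $\Omega_N\cap\mcl D_N$ holds when $E_0=u$. Then
$$
1\le\frac{c(u+h)}{c(u)}\le K^{8h/u}+K^{-1}.
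$$
\end{lem}
\begin{proof}
The first inequality is monotonicity. For the second, take the optimal unit flow from $0$ to $\partial$ when $E_0=u+h$, and compute its energy when $E_0=u$. Only the conductances of the edges $\{0,y\}$, $y\sim0$, change.

The edges with $F_N(u,E_y)\ge K^7$ contribute at most $NK^{-7}\le K^{-1}/c(u+h)$ in total, by \eqref{e:cap}. For any other such edge, we have $F_N(0,E_y)\ge1/K$, and concavity gives
$$
\log\frac{F_N(u+h,E_y)}{F_N(u,E_y)}\le\frac hu\,\log\frac{F_N(u,E_y)}{F_N(0,E_y)}\le\frac{8h}u\log K .
$$
Its contribution is thus multiplied by at most $K^{8h/u}$. By Thomson's principle, $1/c(u)\le(K^{8h/u}+K^{-1})/c(u+h)$.
\end{proof}

\section{Defining the scales}
\label{s:scales}

From now on, we fix a deterministic sequence $(\sN)$ satisfying \eqref{e:range}. It is the time scale of $Z$. For $\lambda>0$, let
$$
v_x=\frac{\tau_x}{\sN},\qquad r_x=v_x\wedge1,\qquad\sigma_x=\frac{v_x}{c_x},\qquad
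q_x(\lambda)=\Big(\frac1{c_x}+\frac1{\lambda v_x}\Big)^{-1}=c_x\,\frac{\lambda\sigma_x}{1+\lambda\sigma_x}.
$$
Thus $\sigma_x$ is the rescaled effective depth. We always have $q_x(\lambda)\le\lambda v_x$, and each moment of $v_x$ is at most $e^{O(N)}$. For fixed $\lambda$, Proposition~\ref{p:cap} gives
\begin{equation}
\label{e:qr}
q_x(\lambda)\le K^5r_x\qquad\text{on }\Omega_N .
\end{equation}
The time scale of the accelerated walks is the deterministic number
\begin{equation}
\label{e:deft}
\tN=1/\E[q_0(1)].
\end{equation}

We first record some Gaussian estimates. On $\{g_0>0\}$, the variable $\log v_0$ has the density
\begin{equation}
\label{e:density}
\gamma_N\exp\Big(-\alpha_Ny-\frac{y^2}{2\beta^2N}\Big)\qquad(y>-\log\sN),
\end{equation}
where
$$
\alpha_N=\frac{\log\sN}{\beta^2N}\to\alpha,\qquad\gamma_N=\frac{e^{-\alpha_N^2\beta^2N/2}}{\beta\sqrt{2\pi N}}=e^{-\ov cN+o(N)}.
$$
On $\{g_0\le0\}$, we have $v_0\le1/\sN$, which is exponentially smaller than $\gamma_N$ since $\alpha\beta^2>\ov c$. As $0<\alpha<1$, it follows that for every $\eta>0$ there is $\eta'>0$ such that
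\begin{equation}
\label{e:gauss}
\begin{gathered}
\P[v_0\ge1]\sim\frac{\gamma_N}{\alpha},\qquad\E\Big[\frac{v_0}{1+v_0}\Big]\sim\frac{\pi\,\gamma_N}{\sin\pi\alpha},\qquad\E[r_0]=O(\gamma_N),\\
\E\big[r_0;\ |\log v_0|>\eta N\big]\le\gamma_N\,e^{-\eta'N}.
\end{gathered}
\end{equation}

\begin{prop}
\label{p:scales}
Both $\tN\gamma_N$ and its inverse are at most $K^{O(1)}$. In particular, $\log\tN\sim\ov cN$. Moreover, for every $\lambda>0$,
$$
\tN\,\E[q_0(\lambda)]\xrightarrow[N\to\infty]{}\lambda^\alpha .
$$
\end{prop}
\begin{proof}
If $v_0\ge1$, then $m_0=1$, so $c_0\ge\eps$ and $q_0(1)\ge\eps/2$. Together with \eqref{e:qr} and \eqref{e:gauss}, this proves the first claim. Since $q_0(\lambda)\le(\lambda\vee1)q_0(1)$, the sequence $\tN\E[q_0(\lambda)]$ is bounded.

The variable $q_0(\lambda)$ is non-decreasing in each $g_y$, and the indicator of $\mcl D_N^c$ is non-increasing. By Harris' inequality \cite[Theorem 2.15]{blm}, they are negatively correlated. Hence $\E[q_0(\lambda);\mcl D_N^c]\le N^{-7}\,\E[q_0(\lambda)]$. Using \eqref{e:qr} and \eqref{e:gauss} again, we obtain that for all $\lambda,\eta>0$,
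\begin{equation}
\label{e:local}
\tN\,\E[q_0(\lambda)]=\tN\,\E\big[q_0(\lambda);\ \Omega_N\cap\mcl D_N,\ |\log v_0|\le\eta N\big]+o(1).
\end{equation}

Take $\eta<\alpha\beta^2/2$. On the event in \eqref{e:local}, we have $E_0\ge\alpha\beta\sqrt N/3$. Shift $E_0$ by $(\log\lambda)/(\beta\sqrt N)$. This preserves $\Omega_N\cap\mcl D_N$ and multiplies $v_0$ by $\lambda$. Since $K^{O(1/N)}\to1$, Lemma~\ref{l:slow} shows that $c_0$ is multiplied by $1+o(1)$, uniformly. Thus $q_0(\lambda)$ before the shift equals $(1+o(1))\,q_0(1)$ after it.

The ratio of the densities \eqref{e:density} at $y$ and at $y+\log\lambda$ is $\lambda^{\alpha+y/(\beta^2N)+o(1)}$. By a change of variables, the right-hand side of \eqref{e:local} therefore equals
$$
\lambda^{\alpha+\theta_N}\ \tN\,\E\big[q_0(1);\ \Omega_N\cap\mcl D_N,\ |\log v_0-\log\lambda|\le\eta N\big]+o(1),
$$
for some $|\theta_N|\le\eta/\beta^2$. By \eqref{e:local} with parameters $1$ and $\eta/2$, this is $\lambda^{\alpha+\theta_N}+o(1)$. We conclude by letting $\eta$ tend to $0$.
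\end{proof}

\section{Law of large numbers for the effective depths}
\label{s:lln}

Heuristically, $Y$ finds the site $x$ at rate $2^{-N}c_x$. This section identifies the distribution of the effective depths when sites are counted with these weights. For later use, we also give each site a sign. A \emph{balanced marking} is a deterministic sequence of functions $\xi=\xi^{(N)}:V_N\to\{-1,1\}$ with $\sum_x\xi_x=0$. On $\R^*=\R\setminus\{0\}$, define
$$
\nu(\d z)=\frac{\sin\pi\alpha}{2\pi}\,\frac{\d z}{|z|^{1+\alpha}},\qquad\text{so that}\quad\int\frac{\lambda|z|}{1+\lambda|z|}\,\nu(\d z)=\lambda^\alpha .
$$

\begin{thm}
\label{t:lln}
Let $\xi$ be a balanced marking. Almost surely, for every continuous $\psi:\R^*\to\R$ such that $\psi(z)/(|z|\wedge1)$ is bounded,
$$
\frac{\tN}{2^N}\sum_xc_x\,\psi(\xi_x\sigma_x)\xrightarrow[N\to\infty]{}\int\psi\,\d\nu .
$$
\end{thm}

The proof rests on a concentration estimate.

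\begin{lem}
\label{l:conc}
Let $\Phi=\Phi_N:(0,\infty)^2\to[0,\infty)$ be continuous, and write $\Phi_x=\Phi(c_x,v_x)$. Assume that $\E[\Phi_0^4]\le e^{O(N)}$, and that for all $v$ and all $c,c'\le K^5$,
$$
\Phi(c,v)\le K^{O(1)}(v\wedge1),\qquad|\Phi(c,v)-\Phi(c',v)|\le K^{O(1)}(v\wedge1)\,\frac{|c-c'|}{c\vee c'} .
$$
Then, for any deterministic sets $D_N\subset V_N$,
$$
\frac{\tN}{2^N}\sum_{x\in D_N}\big(\Phi_x-\E[\Phi_0]\big)\xrightarrow[N\to\infty]{}0\qquad\text{almost surely.}
$$
\end{lem}
\begin{proof}
By translation invariance, $\E[\Phi_x]=\E[\Phi_0]$. If $m_x<1$, then $v_x\le1/\sN$, so on $\Omega_N$ we have $(1-m_x)\Phi_x\le K^{O(1)}/\sN=o(1/\tN)$. It therefore suffices to prove that $\tN2^{-N}(W-\E[W])\to0$ almost surely, where $W=\sum_{x\in D_N}m_x\Phi_x$.

Let $W^{(z)}$ and $r_z'$ be the values of $W$ and $r_z$ when $g_z$ is replaced by an independent copy. The Efron--Stein inequality \cite[Theorem 3.1]{blm} states that
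$$
\Var(W)\le\frac12\sum_z\E\big[(W-W^{(z)})^2\big].
$$
The event that one of the two environments is outside $\Omega_N$ gives a superexponentially small contribution. If both are in $\Omega_N$, Lemma~\ref{l:resample} yields
$$
|W-W^{(z)}|\le K^{O(1)}\Big(r_z+r_z'+\sum_xm_xr_x\,p(x,z)\Big).
$$
Since $m_x,r_x\le1$, the last two bounds in \eqref{e:cap} give, on $\Omega_N$,
$$
\sum_z\Big(\sum_xm_xr_x\,p(x,z)\Big)^2\le K^{O(1)}\sum_z\sum_xr_x\,p(x,z)\le K^{O(1)}\sum_xr_x .
$$
Hence $\Var(W)\le K^{O(1)}2^N\gamma_N$, and by Proposition~\ref{p:scales},
\begin{equation}
\label{e:var}
\Var\big(\tN2^{-N}W\big)\le\frac{K^{O(1)}}{2^N\gamma_N}.
\end{equation}
This is summable because $\ov c<\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lln}]
The function $\Phi(c,v)=(1/c+1/(\lambda v))^{-1}$ satisfies the assumptions of Lemma~\ref{l:conc}, since $c'/c\le\Phi(c',v)/\Phi(c,v)\le1$ when $c'\le c$. Define two measures on $[0,1]$ by
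$$
\rho_N^\pm=\frac{\tN}{2^N}\sum_{x:\,\xi_x=\pm1}q_x(1)\,\delta_{\sigma_x/(1+\sigma_x)} .
$$
By Lemma~\ref{l:conc} and Proposition~\ref{p:scales}, almost surely, for all rational $\lambda>0$,
$$
\int\frac{\lambda}{1+(\lambda-1)w}\,\rho_N^\pm(\d w)=\frac{\tN}{2^N}\sum_{x:\,\xi_x=\pm1}q_x(\lambda)\longrightarrow\frac{\lambda^\alpha}2 .
$$
Expanding around $\lambda=1$ shows that these integrals determine the moments of a finite measure on $[0,1]$, and hence the measure. By compactness, $\rho_N^\pm$ converges weakly to the image of $\frac z{1+z}\1_{z>0}\,\nu(\d z)$ under $z\mapsto z/(1+z)$. This limit does not charge $\{0,1\}$, so the convergence extends to bounded functions that are continuous on $(0,1)$. It remains to apply this to $\psi(\pm z)(1+z)/z$, viewed as a function of $w=z/(1+z)$.
\end{proof}

We also need to know that distinct traps interact little.

\begin{prop}
\label{p:interaction}
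Let $I_N=\sum_{x\ne y}r_xr_y\,p(x,y)$. Almost surely, $\tN2^{-N}I_N\le e^{-\ov cN/2}$ for all large $N$.
\end{prop}
\begin{proof}
For $x\ne y$, the variable $r_y$ is independent of $r_x\,p(x,y)$. By \eqref{e:cap} and \eqref{e:gauss},
$$
\E[I_N]=\E[r_0]\sum_x\E\Big[r_x\sum_{y\ne x}p(x,y)\Big]\le K^{O(1)}2^N\gamma_N^2 .
$$
Thus $\tN2^{-N}\E[I_N]\le e^{-\ov cN+o(N)}$. Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

Given a balanced marking, we call a sequence of environments \emph{typical} if it satisfies the almost sure conclusions of Lemma~\ref{l:omega}, Theorem~\ref{t:lln} and Proposition~\ref{p:interaction}.

\section{The principal eigenvalue}
\label{s:eigen}

We now compute Laplace transforms of additive functionals of $Y$. For $U:V_N\to[0,\infty)$, let
$$
Q^U_tf(x)=\EE_x\Big[\exp\Big(-\int_0^{t\tN}\frac Um(Y_s)\,\d s\Big)\,f(Y_{t\tN})\Big].
$$
By the Feynman--Kac formula, $Q_t^U=e^{-t\tN\mcl H}$, where $\mcl H=m^{-1}(U-L)$ is self-adjoint and non-negative on $L^2(\fm)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of this space.

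\begin{thm}
\label{t:eigen}
Fix a typical sequence of environments. Let $U=U^{(N)}$ satisfy $0\le U\le\lambda v$ for some fixed $\lambda$, and assume that
\begin{equation}
\label{e:hypU}
\frac{\tN}{2^N}\sum_xk_x\xrightarrow[N\to\infty]{}\Lambda,\qquad\text{where }k_x=\frac{c_xU_x}{c_x+U_x}.
\end{equation}
Then $\|Q_t^U1-e^{-\Lambda t}\|\to0$ for every $t\ge0$. Moreover, there are $\Lambda_N\to\Lambda$ such that $\fm(Q^U_t1)\le e^{-\Lambda_Nt}$ for all $t\ge0$.
\end{thm}
\begin{proof}
At sites where $m_x<1$, we have $k_x\le U_x\le\lambda/\sN=o(1/\tN)$. Setting $U$ to $0$ at these sites preserves \eqref{e:hypU} and increases $Q_t^U1$. By stationarity, the increase has $\fm$-mean at most $t\tN\lambda2^N/(M\sN)$, which tends to $0$. Since $0\le Q^U_t1\le1$, we may assume that $U$ is supported on $\{m=1\}$.

\emph{Step 1: an approximate ground state.} Let
$$
f(x)=\EE_x\Big[\exp\Big(-\int_0^T\frac Um(Y_s)\,\d s\Big)\Big]\in[0,1].
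$$
Then $\mcl Hf=\eps(1-f)$, or equivalently $1-f=G(Uf)$. Isolating the diagonal term in the last equation gives
$$
U_xf(x)=k_x\Big(1-\sum_{y\ne x}G(x,y)\,U_yf(y)\Big).
$$
In particular $Uf\le k$. Inserting this bound in the right-hand side, we get
$$
0\le\sum_xk_x-\langle U,f\rangle\le\sum_{x\ne y}k_xk_y\,G(x,y).
$$
By \eqref{e:qr}, $k_x\le K^5r_x$. If $k_y\ne0$, then $c_y\ge\eps$, and \eqref{e:green} gives $G(x,y)\le p(x,y)/\eps$. The last sum is thus at most $K^{O(1)}I_N=o(2^N/\tN)$. Consequently, the number
$$
j:=\eps\,\fm(1-f)=\fm(\mcl Hf)=\langle U,f\rangle/M
$$
satisfies $\tN\,j\to\Lambda$. Moreover, $\|1-f\|^2\le\fm(1-f)=j/\eps\to0$.

\emph{Step 2: the true ground state.} Let $\rho$ be the smallest eigenvalue of $\mcl H$, and let $\chi\ge0$ be an associated eigenfunction with $\|\chi\|=1$. Since $(f,\mcl Hf)\le j$, we have $\rho\le j/\|f\|^2=O(1/\tN)$. By Proposition~\ref{p:poincare},
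$$
\|\chi-\fm(\chi)\|^2\le K^8\,\mcl E(\chi)/M\le K^8\rho\to0 .
$$
Hence $\|\chi-1\|\to0$. By self-adjointness,
$$
\rho\,(\chi,f)=(\chi,\mcl Hf)=\fm(\chi)\,j+\eps\,\big(\chi-\fm(\chi),1-f\big).
$$
The last term is at most $\eps\sqrt{K^8\rho}\,\sqrt{j/\eps}=\sqrt{\rho j/K}=o(1/\tN)$ in absolute value. Both $(\chi,f)$ and $\fm(\chi)$ tend to $1$, so $\Lambda_N:=\tN\rho\to\Lambda$.

The operator $Q_t^U$ has norm $e^{-\Lambda_Nt}$, which gives the second claim. The first follows from $Q_t^U\chi=e^{-\Lambda_Nt}\chi$, since then $\|Q_t^U1-e^{-\Lambda_Nt}\|\le2\|\chi-1\|$.
\end{proof}

\section{The Green function under weak asymmetry}
\label{s:weak}

In this section, we compute $\tN$ for the dynamics \eqref{e:bouchaud} when
\begin{equation}
\label{e:weak}
1\le a_N\le\ov a\sqrt{2\log N}.
\end{equation}
Let $w_x=e^{a_NE_x}$ and $\phi=\E[w_0]$, so that $e^{a_N^2/2}\le\phi\le2e^{a_N^2/2}$. Up to asymptotic equivalence, the scales of \cite{mm} are
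$$
\kappa_N=N^2\phi^2,\qquad B_N=\kappa_N\sN,\qquad\tS=\big(\kappa_N\,\P[\tau_0\ge B_N]\big)^{-1}.
$$
Set $\sigma_x^*=\tau_x/B_N=v_x/\kappa_N$ and $d_x=|c_x-\kappa_N|\,(\sigma^*_x\wedge1)$. Since $\kappa_N$ grows polynomially, \eqref{e:density} and \eqref{e:gauss} also apply to $\sigma_0^*$, with $B_N$ in place of $\sN$.

\begin{thm}
\label{t:weak}
\textup{(1)} If \eqref{e:weak} holds with $\ov a<1$, then
$$
\frac{\tS}{\tN}\to\frac{\pi\alpha}{\sin\pi\alpha},\qquad\text{and}\qquad\frac{\tN}{2^N}\sum_xd_x\to0\quad\text{almost surely.}
$$
\textup{(2)} If $a_N=\ov a\sqrt{2\log N}$ with $\ov a>1$, then $\tS/\tN\to0$.
\end{thm}

We compare $c_0$ with two variables that are independent of $E_0$. Let $c^-$ be the value of $c_0$ when $E_0$ is replaced by $N^{1/4}$, and let
$$
c^+=(N+1)\eps+\sum_{y\sim0}\ \sum_{z\sim y,\,z\ne0}w_yw_z .
$$
Taking the indicator of $\{|x|\le1\}$ in \eqref{e:dirichlet} shows that $c_0\le c^+$ and $c^-\le c^+$. Also, $c^-\le c_0$ when $E_0\ge N^{1/4}$, and $\E[c^+]\sim\kappa_N$.

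\begin{lem}
\label{l:flow}
If \eqref{e:weak} holds with $\ov a<1$, then $c^-/\kappa_N$ and $c^+/\kappa_N$ converge to $1$ in $L^1(\P)$.
\end{lem}
\begin{proof}
We set $E_0=N^{1/4}$ and build a flow of small energy. Note that $K\le N^{12}$ and $\kappa_N\le4N^4$. Fix $\delta\in(0,1-\ov a^2)$ and an integer $n>100/\delta$. Let
$$
\hat w_x=\hat\phi^{-1}\,w_x\,\1\big\{-\ell\le E_x\le a_N+(\log N)^{1/4}\big\}\qquad(x\ne0),
$$
where $\hat\phi$ is chosen so that $\E[\hat w_x]=1$. We have $0\le\phi-\hat\phi\le N^{-8}+e^{a_N^2/2}\,\P[g_x>(\log N)^{1/4}]$, so $\hat\phi\sim\phi$. It follows that $\hat w_x\le N^{\ov a^2+o(1)}$, and
$$
\E[\hat w_x^2]\le N^{1-\delta},\qquad\E[\hat w_x^2/w_x]=1/\hat\phi .
$$

Call $|x|$ the level of $x$, and call a path \emph{increasing} if the level grows at each step. There are $(N)_n=N(N-1)\cdots(N-n+1)$ increasing paths $0,x_1,\dots,x_n$. Along each of them, send the amount $(N)_n^{-1}\hat w_{x_1}\cdots\hat w_{x_n}$. Let $J$ be the energy of the resulting flow.

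For $|z|\le n$, let $W_z$ be the average, over the increasing paths from $z$ to level $n$, of the product of $\hat w$ over the sites of the path other than $z$. Then $\E[W_z]=1$. If two independent uniform such paths share $i\ge1$ sites besides $z$, they meet after $j$ steps for some $i\le j\le n$. This has probability $O(N^{-i})$. Hence $\E[W_z^2]=1+O(N^{-\delta})$. In particular, the strength $W_0$ of the flow tends to $1$ in probability.

For $|y|=k\ge1$, let $P_y$ be the sum, over the $k!$ increasing paths from $0$ to $y$, of the product of $\hat w$ over the $k-1$ interior sites. Then $\E[P_y^2]\le k!^2N^{(1-\delta)(k-1)}$. For $1\le k<n$, the flow from $y$ to a neighbour $z$ at level $k+1$ is
$$
(N)_{k+1}^{-1}\,P_y\,\hat w_y\,\hat w_z\,W_z ,
$$
and the four random factors are independent. There are $(N)_{k+1}/k!$ edges between these two levels, so their contribution to $\E[J]$ is at most
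$$
(1+o(1))\,k!\,N^{-(k+1)}N^{(1-\delta)(k-1)}\phi^{-2}=(1+o(1))\,k!\,N^{-\delta(k-1)}/\kappa_N .
$$
The edges at the origin contribute $O(1/w_0)=O(e^{-N^{1/4}})$. Only the term $k=1$ matters, and $\kappa_N\E[J]\le1+o(1)$.

The flow delivers the mass $\mu_y=(N)_n^{-1}P_y\hat w_y$ at each site $y$ of level $n$. This mass is supported on $\{m=1\}$, and $\E[\langle\mu,\mu\rangle]=O(N^{-\delta n})$. We carry it to $\partial$ by the current associated with the potential $G\mu$, whose energy is
$$
J'=\langle\mu,G\mu\rangle=\sup_{h\ne0}\frac{\langle\mu,h\rangle^2}{\mcl E(h)+\eps\langle m,h^2\rangle}.
$$
The origin is extreme with probability at least $N^{-9}$, so the present environment is in $\Omega_N$ with probability at least $1-N^{9-N}$. On this event, Proposition~\ref{p:poincare} gives
$$
|\langle\mu,h\rangle|\le\big(K^8\langle\mu,\mu\rangle\,\mcl E(h)\big)^{1/2}+W_0\big(\langle m,h^2\rangle/M\big)^{1/2},
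$$
and thus $J'\le K^8\langle\mu,\mu\rangle+W_0^2/(\eps M)$. By the choice of $n$, $\kappa_NJ'\to0$ in probability.

The sum of the two flows is a flow of strength $W_0$ from $0$ to $\partial$. By Thomson's principle, $W_0/\sqrt{c^-}\le\sqrt J+\sqrt{J'}$. Hence there are events $\Omega_N'$, of probability tending to $1$, such that $\E[\kappa_N/c^-;\Omega_N']\le1+o(1)$. Since also $\E[c^-/\kappa_N]\le1+o(1)$, the non-negative variable $c^-/\kappa_N+\kappa_N/c^--2$ has vanishing expectation on $\Omega_N'$. So $c^-/\kappa_N\to1$ in probability. The positive parts of $1-c^\pm/\kappa_N$ then tend to $0$ in $L^1$. As $\E[c^\pm/\kappa_N]\le1+o(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
(1) On $\{E_0\ge N^{1/4}\}$, we have $|c_0-\kappa_N|\le|c^--\kappa_N|+|c^+-\kappa_N|$. On the complement, $d_0\le(c^++\kappa_N)\,e^{\beta N^{3/4}}/B_N$. By independence, Lemma~\ref{l:flow} and \eqref{e:gauss},
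$$
\E[d_0]\le o(\kappa_N)\,\E[\sigma_0^*\wedge1]+O\big(e^{\beta N^{3/4}}/\sN\big)=o(1/\tS).
$$
Next,
$$
\Big|q_0(1)-\frac{\kappa_N\sigma_0^*}{1+\sigma_0^*}\Big|=\frac{v_0^2\,|c_0-\kappa_N|}{(c_0+v_0)(\kappa_N+v_0)}\le d_0 .
$$
Taking expectations and using \eqref{e:gauss} gives the limit of $\tS/\tN$. In particular $\tN\E[d_0]\to0$. The almost sure statement follows from Lemma~\ref{l:conc} with $\Phi(c,v)=|c-\kappa_N|\,((v/\kappa_N)\wedge1)$. The moment condition holds because $d_0\le c^++\kappa_N$.

(2) With probability tending to $1$, every $y\sim0$ satisfies $E_y\le\sqrt{2\log N}$. Moreover,
$$
\E\big[w_y;\ E_y\le\sqrt{2\log N}\big]\le1+e^{a_N^2/2}\,\P\big[g_y\le\sqrt{2\log N}-a_N\big]=o(\phi).
$$
Hence $\zeta:=c^+/\kappa_N$ tends to $0$ in probability, while $\E[\zeta]\to1$. We have $q_0(1)\le\kappa_N(\zeta\wedge\sigma_0^*)$, and $\zeta$ is independent of $\sigma_0^*$. Integrating against the density \eqref{e:density}, written for $B_N$, we obtain
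$$
\tS/\tN\le O(1)\,\E[\zeta^{1-\alpha_N}]+\tS/\sN ,
$$
where $\alpha_N\to\alpha$. The right-hand side tends to $0$ by uniform integrability.
\end{proof}

\section{Convergence of the clock process}
\label{s:clock}

We can now prove our first main result.

\begin{thm}
\label{t:clock}
Assume \textup{(H1)} and \textup{(H2)}. Let $(\sN)$ satisfy \eqref{e:range}, and let $(\tN)$ be the deterministic sequence \eqref{e:deft}, which satisfies $\log\tN\sim\ov cN$. Almost surely, under $\PP_\fu$, the process
$$
C_N(t)=\sN^{-1}\,C(t\,\tN)
$$
converges in distribution, for the $M_1$ topology on every interval $[0,t]$, to the $\alpha$-stable subordinator $\mcl C$ with Laplace exponent $\lambda\mapsto\lambda^\alpha$.
\end{thm}

We prove a version with marks. Let $(t_i,z_i,e_i)_i$ be a Poisson point process on $\R_+\times\R^*\times\R_+$ with intensity $\d t\,\nu(\d z)\,e^{-u}\d u$, and denote its law by $\PP$. For a bounded continuous $\varphi:\R^*\to[0,\infty)$, define
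$$
\mcl C^\varphi(t)=\sum_{t_i\le t}|z_i|\,e_i\,\varphi(z_i),\qquad
S_N^\varphi(t)=\int_0^{t\tN}\frac{v\,\varphi(\xi\sigma)}m(Y_s)\,\d s .
$$
We omit $\varphi$ when $\varphi=1$. Averaging over the $e_i$ shows that $\mcl C^\varphi(t)$ has Laplace transform $e^{-t\Lambda(\varphi)}$ at the point $1$, where
$$
\Lambda(\varphi)=\int\frac{|z|\varphi(z)}{1+|z|\varphi(z)}\,\nu(\d z).
$$
Taking $\varphi$ constant, we see that $\mcl C$ is the subordinator of Theorem~\ref{t:clock}.

\begin{prop}
\label{p:marked}
Fix a balanced marking and a typical sequence of environments. Under $\PP_\fm$, the family $(S_N^\varphi(t))_{\varphi,t}$ converges to $(\mcl C^\varphi(t))_{\varphi,t}$ in the sense of finite-dimensional distributions.
\end{prop}
\begin{proof}
By Theorem~\ref{t:lln}, the potential $U=v\,\varphi(\xi\sigma)$ satisfies \eqref{e:hypU} with $\Lambda=\Lambda(\varphi)$. Let $0=s_0<\dots<s_n$, and let $U_1,\dots,U_n$ be the potentials associated with $\varphi_1,\dots,\varphi_n$. By the Markov property,
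$$
\EE_\fm\Big[\exp\Big(-\sum_{j=1}^n\big(S_N^{\varphi_j}(s_j)-S_N^{\varphi_j}(s_{j-1})\big)\Big)\Big]=\fm\big(Q^{U_1}_{s_1-s_0}\cdots Q^{U_n}_{s_n-s_{n-1}}1\big).
$$
These operators are contractions of $L^2(\fm)$. Applying Theorem~\ref{t:eigen} from right to left, we see that the expression converges to $\prod_je^{-(s_j-s_{j-1})\Lambda(\varphi_j)}$. Both families are linear in $\varphi$, so this proves the convergence of all joint Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clock}]
By Lemma~\ref{l:omega}, Proposition~\ref{p:marked} also holds under $\PP_\fu$. We have
$$
C_N(t)=S_N(\theta_N(t)),\qquad\text{where }\theta_N(t)=\tN^{-1}\int_0^{t\tN}m_{X_s}\,\d s\le t .
$$
Since $X$ is stationary under $\PP_\fu$, we have $\EE_\fu[t-\theta_N(t)]=t(1-2^{-N}M)\to0$. For every $\eta\in(0,t)$, the variable $C_N(t)$ thus lies between $S_N(t-\eta)$ and $S_N(t)$ with probability tending to $1$. As $\mcl C$ is continuous in probability, $C_N(t)-S_N(t)\to0$ in probability. Hence the finite-dimensional distributions of $C_N$ converge to those of $\mcl C$.

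For non-decreasing functions on a compact interval, $M_1$ convergence is equivalent to pointwise convergence on a dense set containing the endpoints \cite[Corollary 12.5.1]{whitt}. The theorem follows.
\end{proof}

\begin{cor}
\label{c:clock}
Consider the dynamics \eqref{e:bouchaud} and the process $t\mapsto\kappa_NB_N^{-1}C(t\,\tS)$. The following holds almost surely under $\PP_\fu$. If \eqref{e:weak} holds with $\ov a<1$, this process converges in distribution, for the $M_1$ topology, to the stable subordinator with L\'evy measure $\Gamma(1+\alpha)\,\alpha z^{-1-\alpha}\,\d z$. If $a_N=\ov a\sqrt{2\log N}$ with $\ov a>1$, it converges to $0$.
\end{cor}
\begin{proof}
The process is $t\mapsto C_N(t\,\tS/\tN)$, so Theorems~\ref{t:clock} and~\ref{t:weak} apply. The stated L\'evy measure has Laplace exponent $\Gamma(1+\alpha)\Gamma(1-\alpha)\lambda^\alpha=\frac{\pi\alpha}{\sin\pi\alpha}\lambda^\alpha$.
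\end{proof}

\section{Convergence of the age process}
\label{s:age}

We turn to the effective depth of the configuration occupied by $Z$. Since $\mcl C$ is unbounded and increases only by jumps, the intervals $\mcl I_i=[\mcl C(t_i-),\mcl C(t_i))$ cover almost every point of $\R_+$. Let $\hat{\mcl A}(s)=z_i$ for $s\in\mcl I_i$, let $\hat{\mcl A}=0$ elsewhere, and let $\mcl A=|\hat{\mcl A}|$. The process $\mcl A$ is the one denoted by $\mcl Z$ in \cite{mm}.

\begin{thm}
\label{t:age}
Under the assumptions of Theorem~\ref{t:clock}, almost surely, under $\PP_\fu$, the rescaled age process
$$
A_N(s)=\sigma_{Z(s\,\sN)}=\frac1{\sN}\,\frac{\tau_{Z(s\,\sN)}}{c_{Z(s\,\sN)}}
$$
converges in distribution to $\mcl A$. The convergence holds both in $L^1_{\mathrm{loc}}([0,\infty))$ and in the sense of finite-dimensional distributions on $(0,\infty)$.
\end{thm}

Throughout this section, we fix a balanced marking and a typical sequence of environments. By Lemma~\ref{l:omega}, we may work under $\PP_\fm$. We will prove the stronger statement that the signed process
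$$
\hat A_N(s)=(\xi\sigma)_{Z(s\,\sN)}
$$
converges to $\hat{\mcl A}$ in both senses. Since $Z(\sN S_N(t))=Y(t\tN)$, we have
\begin{equation}
\label{e:occupation}
S_N^\varphi(t)=\int_0^{S_N(t)}\varphi(\hat A_N(s))\,\d s .
\end{equation}

\begin{lem}
\label{l:avoid}
For all $s,\eta>0$, there is $\eta'>0$ with the following property. If the sets $D_N\subset V_N$ satisfy $\limsup_N\tN2^{-N}\sum_{x\in D_N}c_x\le\eta'$, then
$$
\limsup_{N\to\infty}\PP_\fm\big[Z\text{ visits }D_N\text{ during }[0,s\,\sN]\big]\le\eta .
$$
In particular, $\sup_{[0,s]}A_N$ is tight.
\end{lem}
\begin{proof}
If $S_N(t)>s$, such a visit requires $Y$ to hit $D_N$ before time $t\tN$. By Proposition~\ref{p:marked} and \eqref{e:hit}, the upper limit is at most $\PP[\mcl C(t)\le s]+et\eta'$. We choose first $t$ and then $\eta'$. For $D_N=\{x:\sigma_x>R\}$, Theorem~\ref{t:lln} shows that the hypothesis holds with $\eta'=\nu(|z|>R/2)$, which tends to $0$ as $R\to\infty$.
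\end{proof}

The next lemma will give access to fixed times. Let $\mu_s$ be the law of $Z(s\,\sN)$ under $\PP_\fm$.

\begin{lem}
\label{l:equi}
For every $s>0$,
$$
\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \sup_{0\le u\le\eta}\ \sum_x|\mu_{s+u}(x)-\mu_s(x)|=0 .
$$
\end{lem}
\begin{proof}
The chain $s\mapsto Z(s\,\sN)$ has generator $v^{-1}L$. This operator is self-adjoint and non-positive for the scalar product $\langle f,g\rangle_v=\sum_xv_xf(x)g(x)$. The densities $h_s=\mu_s/v$ satisfy $h_s=e^{sv^{-1}L}h_0$. The function
$$
\Theta(s):=\|h_{s/2}\|_v^2=\langle h_0,h_s\rangle_v=\frac1M\,\EE_\fm\Big[\frac mv\big(Z(s\,\sN)\big)\Big]
$$
is non-increasing. The inverse of $S_N$ is given by $S_N^{-1}(s)=\tN^{-1}\int_0^s\frac mv(Z(u\,\sN))\,\d u$. Therefore
$$
s\,\Theta(s)\le\int_0^s\Theta(u)\,\d u=\frac{\tN}M\int_0^\infty\PP_\fm[S_N(t)\le s]\,\d t\le\frac{\tN}M\,\frac{e^s}{\Lambda_N}.
$$
In the last step we used Markov's inequality and the second claim of Theorem~\ref{t:eigen} with $U=v$, for which $\Lambda_N\to1$. By the spectral theorem,
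$$
\|h_{s+u}-h_s\|_v\le\sup_{\theta\ge0}\big(u\theta e^{-s\theta/2}\big)\,\|h_{s/2}\|_v\le\frac us\sqrt{\Theta(s)} .
$$

Let $R>0$. Since $v_x=(1+\sigma_x)q_x(1)$, Theorem~\ref{t:lln} gives
$$
\sum_{x:\,\sigma_x\le R}v_x\le2(1+R)\,2^N/\tN .
$$
In the Cauchy--Schwarz inequality, the factors $2^N/\tN$ and $\tN/M$ compensate. We obtain
$$
\sum_{x:\,\sigma_x\le R}|\mu_{s+u}(x)-\mu_s(x)|\le b(R,s)\,u,
$$
with $b(R,s)$ independent of $N$. For $u\le1$, the remaining sites contribute at most $2\,\PP_\fm[\sup_{[0,s+1]}A_N>R]$. By Lemma~\ref{l:avoid}, this is small when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:age}]
For rational $b$, let $\varphi_b(z)=|z-b|\wedge1$. We apply Skorokhod's representation theorem to the countable family $(S_N^\varphi(t))$, where $t$ is rational and $\varphi$ is $1$ or some $\varphi_b$. We then sample the trajectories and the Poisson process from their conditional laws. This gives a coupling in which $S_N^\varphi(t)\to\mcl C^\varphi(t)$ almost surely, for all these $t$ and $\varphi$.

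Fix $i$ and rationals $t<t_i<t'$. The limits of $S_N(t)$ and $S_N(t')$ enclose $\mcl I_i$, so \eqref{e:occupation} gives
$$
\limsup_{N\to\infty}\int_{\mcl I_i}\varphi_b(\hat A_N(s))\,\d s\le\mcl C^{\varphi_b}(t')-\mcl C^{\varphi_b}(t).
$$
As $t$ and $t'$ tend to $t_i$, the right-hand side tends to $|z_i|e_i\varphi_b(z_i)$. Letting then $b$ tend to $z_i$, we find that $\hat A_N\to z_i$ in measure on $\mcl I_i$. Hence, almost surely, $\hat A_N\to\hat{\mcl A}$ in measure on every bounded interval. The process $\hat{\mcl A}$ is locally bounded, and $\sup_{[0,s]}|\hat A_N|$ is tight by Lemma~\ref{l:avoid}. Thus $\int_0^s|\hat A_N-\hat{\mcl A}|\to0$ in probability, which proves the convergence in $L^1_{\mathrm{loc}}$.

Now let $0<s_1<\dots<s_n$, and let $\Psi:\R^n\to[-1,1]$ be Lipschitz. Set
$$
f_N(u)=\EE_\fm\big[\Psi\big(\hat A_N(s_1+u),\dots,\hat A_N(s_n+u)\big)\big],
$$
and define $f(u)$ in the same way from $\hat{\mcl A}$. The convergence in $L^1_{\mathrm{loc}}$ gives $\int_0^\eta f_N\to\int_0^\eta f$ for every $\eta>0$. By the Markov property,
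$$
|f_N(u)-f_N(0)|\le\sum_x|\mu_{s_1+u}(x)-\mu_{s_1}(x)| .
$$
A fixed $s>0$ belongs almost surely to some $\mcl I_i$: this holds for almost every $s$ by Fubini's theorem, and then for every $s$ by scaling. Hence $f(u)\to f(0)$ as $u\downarrow0$. Dividing the integrals by $\eta$, letting $\eta\to0$ and using Lemma~\ref{l:equi}, we conclude that $f_N(0)\to f(0)$.
\end{proof}

Under weak asymmetry, the effective depth can be replaced by the Gibbs weight.

\begin{cor}
\label{c:age}
Consider the dynamics \eqref{e:bouchaud}, and assume \eqref{e:weak} with $\ov a<1$. The conclusion of Theorem~\ref{t:age} holds for the process
$$
A_N^*(s)=B_N^{-1}\,\tau_{Z(sB_N/\kappa_N)} .
$$
\end{cor}
\begin{proof}
We have $A_N^*(s)=\sigma^*_{Z(s\,\sN)}$ and $d_x=c_x|\sigma_x^*-\sigma_x|/(1\vee\sigma_x^*)$. For $R,\eta>0$, let
$$
D_N=\{x:\ \sigma_x\le R,\ |\sigma_x^*-\sigma_x|>\eta\}.
$$
On this set, $d_x\ge c_x\,\eta/(1+R+\eta)$. By Theorem~\ref{t:weak} and Lemma~\ref{l:avoid}, almost surely, the probability that $Z$ visits $D_N$ during $[0,s\,\sN]$ tends to $0$. Since $\sup_{[0,s]}A_N$ is tight, $\sup_{[0,s]}|A_N^*-A_N|$ tends to $0$ in probability.
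\end{proof}

\section{Convergence of the correlation functions}
\label{s:corr}

Our last result concerns only the dynamics $Z$ and its own time scale. For $0<s<s'$, define the overlap and the generalized arcsine distribution function by
\begin{gather*}
R_N(s,s')=1-\frac2N\,\big|Z(s\,\sN)-Z(s'\sN)\big|,\\
\Asl_\alpha(u)=\frac{\sin\pi\alpha}\pi\int_0^uw^{\alpha-1}(1-w)^{-\alpha}\,\d w .
\end{gather*}

\begin{thm}
\label{t:arcsine}
Under the assumptions of Theorem~\ref{t:clock}, almost surely, for all $0<s<s'$,
$$
\PP_\fu\big[Z(s\,\sN)=Z(s'\sN)\big]\xrightarrow[N\to\infty]{}\Asl_\alpha(s/s').
$$
Moreover, under $\PP_\fu$, the overlap $R_N(s,s')$ converges in distribution to a Bernoulli variable of parameter $\Asl_\alpha(s/s')$.
\end{thm}
\begin{proof}
Fix a balanced marking $\xi$. We showed in the previous section that, in typical environments, $(\hat A_N(s),\hat A_N(s'))$ converges in distribution to $(\hat{\mcl A}(s),\hat{\mcl A}(s'))$. Both coordinates of the limit are almost surely non-zero. The signs of the $z_i$ are independent and symmetric, and they are independent of $\mcl C$. Hence, almost surely, for all $0<s<s'$,
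\begin{equation}
\label{e:signs}
\EE_\fu\big[\xi_{Z(s\,\sN)}\,\xi_{Z(s'\sN)}\big]\longrightarrow\PP\big[s\text{ and }s'\text{ lie in the same }\mcl I_i\big].
\end{equation}
The arcsine law for stable subordinators \cite[Chapter III]{bertoin} states that the last point of the closed range of $\mcl C$ before $s'$, divided by $s'$, has distribution function $\Asl_\alpha$. The limit in \eqref{e:signs} is therefore $\Asl_\alpha(s/s')$.

For any non-zero vectors $k_N\in V_N$, the characters $\xi_x=(-1)^{k_N\cdot x}$ form a balanced marking. Choose the $k_N$ at random, independently of the environment. By Fubini's theorem, for almost every environment, \eqref{e:signs} holds for almost every sequence $(k_N)$. By dominated convergence, it then holds after averaging over $k_N$.

If $k_N$ is uniform on $V_N\setminus\{0\}$, the mean of $\xi_x\xi_y$ is $1$ when $x=y$ and $-1/(2^N-1)$ otherwise. This proves the first claim, namely $\PP_\fu[R_N=1]\to\Asl_\alpha(s/s')$.

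If $k_N$ is uniform on $\{|k|=2\}$, the mean of $\xi_x\xi_y$ is $(NR^2-1)/(N-1)$, where $R=1-2|x-y|/N$. Hence $\EE_\fu[R_N^2]$ has the same limit. Subtracting, we get $\EE_\fu[R_N^2;\,R_N\ne1]\to0$, which proves the second claim.
\end{proof}

\begin{rem}
The condition $\ov c<\log2$ entered the proofs of Theorems~\ref{t:clock}, \ref{t:age} and~\ref{t:arcsine} only to make \eqref{e:var} summable. These theorems therefore remain true for $\ov c=\log2$ and $\alpha<1$, provided that $2^N\,\P[\tau_0\ge\sN]$ exceeds a sufficiently large fixed power of $K$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ab} D.~Aldous, M.~Brown. Inequalities for rare events in time-reversible Markov chains. I. In \emph{Stochastic inequalities}, IMS Lecture Notes Monogr. Ser. \textbf{22}, 1--16 (1992).

\bibitem{bac} M.~Barlow, J.~\v Cern\'y. Convergence to fractional kinetics for random walks associated with unbounded conductances. \emph{Probab. Theory Related Fields} \textbf{149}, 639--673 (2011).

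\bibitem{bbg} G.~Ben Arous, A.~Bovier, V.~Gayrard. Glauber dynamics of the random energy model. I and II. \emph{Comm. Math. Phys.} \textbf{235}, 379--425, and \textbf{236}, 1--54 (2003).

\bibitem{bc} G.~Ben Arous, J.~\v Cern\'y. The arcsine law as a universal aging scheme for trap models. \emph{Comm. Pure Appl. Math.} \textbf{61}, 289--329 (2008).

\bibitem{bertoin} J.~Bertoin. \emph{L\'evy processes}. Cambridge University Press (1996).

\bibitem{blm} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration inequalities}. Oxford University Press (2013).

\bibitem{ce} J.~\v Cern\'y. Concentration of the clock process normalisation for the Metropolis dynamics of the REM. In \emph{Statistical mechanics of classical and disordered systems}, 95--110, Springer (2019).

\bibitem{cw} J.~\v Cern\'y, T.~Wassmer. Aging of the Metropolis dynamics on the random energy model. \emph{Probab. Theory Related Fields} \textbf{167}, 253--303 (2017).

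\bibitem{derr} B.~Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} \textbf{24}, 2613--2626 (1981).

\bibitem{fm} L.~R.~G.~Fontes, P.~Mathieu. On the dynamics of trap models in $\mathbb Z^d$. \emph{Proc. Lond. Math. Soc.} \textbf{108}, 1562--1592 (2014).

\bibitem{ga12} V.~Gayrard. Convergence of clock process in random environments and aging in Bouchaud's asymmetric trap model on the complete graph. \emph{Electron. J. Probab.} \textbf{17}, no.~58 (2012).

\bibitem{ga16} V.~Gayrard. Convergence of clock processes and aging in Metropolis dynamics of a truncated REM. \emph{Ann. Henri Poincar\'e} \textbf{17}, 537--614 (2016).

\bibitem{ga19} V.~Gayrard. Aging in Metropolis dynamics of the REM: a proof. \emph{Probab. Theory Related Fields} \textbf{174}, 501--551 (2019).

\bibitem{gh} V.~Gayrard, L.~Hartung. Dynamic phase diagram of the REM. arXiv:1903.04446 (2019).

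\bibitem{kac} M.~Kac. Probabilistic methods in some problems of scattering theory. \emph{Rocky Mountain J. Math.} \textbf{4}, 511--537 (1974).

\bibitem{lp} R.~Lyons, Y.~Peres. \emph{Probability on trees and networks}. Cambridge University Press (2016).

\bibitem{mm} P.~Mathieu, J.-C.~Mourrat. Aging of asymmetric dynamics on the random energy model. \emph{Probab. Theory Related Fields} \textbf{161}, 351--427 (2015). arXiv:1212.5117.

\bibitem{mo} J.-C.~Mourrat. Scaling limit of the random walk among random traps on $\mathbb Z^d$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47}, 813--849 (2011).

\bibitem{rt} J.~Rauch, M.~Taylor. Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.} \textbf{18}, 27--59 (1975).

\bibitem{whitt} W.~Whitt. \emph{Stochastic-process limits}. Springer (2002).

\end{thebibliography}
\end{document}
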